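\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F_2}
\newcommand{\Alg}{\mathcal A}
\newcommand{\PMC}{\mathcal Z}
\newcommand{\Cat}{\mathcal C}
\newcommand{\Der}{\mathcal D}
\newcommand{\Gp}{\mathcal G}
\newcommand{\MCG}{\mathit{MCG}_0}
\newcommand{\MCGp}{\mathit{MCG}_*}
\newcommand{\SFH}{\mathit{SFH}}
\newcommand{\CFDA}{\widehat{\mathit{CFDA}}}
\newcommand{\CFDD}{\widehat{\mathit{CFDD}}}
\newcommand{\bdy}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\DPic}{DPic}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Beyond the mapping class group]{Autoequivalences in bordered Floer homology beyond the mapping class group}
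\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In bordered Heegaard Floer homology, the mapping class group of a genus $k$ surface with one boundary component acts on the derived category of an algebra $\Alg(\PMC,i)$, for each weight $i$. We show that for all $|i|\le k-2$ this action extends to a faithful action of a much larger group: the semidirect product of the mapping class group with the second derived subgroup of the closed surface group. In particular, the mapping classes have infinite index in the derived Picard group. The new autoequivalences come from covering the category by two charts and letting a different mapping class act on each. We also factor separating Dehn twists into commuting autoequivalences, and deduce that the derived Picard group contains a free abelian group of rank $\lceil (k^2-i^2)/2\rceil$.
\end{abstract}

\maketitle
\tableofcontents

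\section{Introduction}

Let $F$ be a closed, oriented surface of genus $k$, presented by a pointed matched circle $\PMC$. Bordered Floer homology \cite{LOT1} assigns to it a differential algebra $\Alg(\PMC)=\bigoplus_{i=-k}^k\Alg(\PMC,i)$ over $\FF$. We call $i$ the \emph{weight}. Let $\Sigma$ be the complement of an open disk in $F$, and let $\MCG$ be the mapping class group of $\Sigma$ relative to its boundary. Lipshitz, Ozsv\'ath and Thurston construct a bimodule $\CFDA(\phi)$ for each $\phi\in\MCG$, and show that composition of mapping classes corresponds to derived tensor product \cite[Theorems 3--5]{LOT2}. This gives, in each weight, a homomorphism
\[
B\colon \MCG\to \DPic(\Alg(\PMC,i)).
\]
Here, the \emph{derived Picard group} $\DPic$ consists of the quasi-isomorphism classes of invertible bimodules. As in \cite{LOT3}, gradings are forgotten throughout.

The same authors proved that $B$ is injective when $|i|=k-1$ \cite{LOT3}. For $i=0$, Clarkson showed that $B(\phi)\ne1$ unless $\phi$ induces the identity or the genus two hyperelliptic involution on $F$ \cite{Clarkson}. Alishahi and Lipshitz showed that the bimodules detect whether $\phi$ extends over a given compression body \cite{AL2}.

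This paper concerns the image of $B$: do mapping classes account for essentially all the symmetries of the bordered Floer category? When $|i|=k$ the algebra is quasi-isomorphic to $\FF$. When $|i|=k-1$ it is derived equivalent to a gentle algebra, and for graded gentle algebras the answer is yes: Opper shows that the derived Picard group is an extension of a mapping class group, with an explicit kernel coming from rescalings and Hochschild cohomology \cite{Opper}. We show that in every other weight the answer is no. (By Auroux's work \cite{Auroux}, these weights correspond to the symmetric products $\operatorname{Sym}^n(\Sigma)$ with $2\le n\le 2k-2$.)

\subsection{Extending the action}
Let $p$ be the center of the deleted disk. Write $\pi=\pi_1(F,p)$, $\pi'=[\pi,\pi]$ and $\pi''=[\pi',\pi']$. For $k\ge2$ the last two are free groups of infinite rank.

\begin{theorem}\label{thm:main}
Let $k\ge2$ and $|i|\le k-2$. Then $B$ extends to an injective homomorphism
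\[
\pi''\rtimes\MCG\longrightarrow\DPic(\Alg(\PMC,i)),
\]
and the resulting action on quasi-isomorphism classes of modules is faithful. In particular, the image of $B$ has infinite index, and is not normal.
\end{theorem}

This follows from a statement saying that the action of $\MCG$ is the diagonal part of an action of pairs of mapping classes. Let $\tau_\bdy$ be the boundary Dehn twist and put $\MCGp=\MCG/\langle\tau_\bdy\rangle$. Point-pushing identifies $\pi$ with a normal subgroup of $\MCGp$ \cite[Section 4.2]{FM}.

\begin{theorem}\label{thm:pairs}
Let $k\ge 2$ and $|i|\le k-2$. There is a subgroup $\Gp\subset\DPic(\Alg(\PMC,i))$ containing the image of $B$, and a surjection with abelian kernel
\[
\Gp\longrightarrow\{(\phi,\psi)\in\MCGp\times\MCGp\mid \phi\psi^{-1}\in\pi'\}
\]
which sends $B(\phi)$ to $(\phi,\phi)$.
\end{theorem}
(Both theorems are proved in Section~\ref{sec:proofs}.)

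The idea is as follows. The bimodule of the boundary twist, or of its inverse, has two maps to the identity bimodule whose cones annihilate each other. They behave like homogeneous coordinates on a projective line, and inverting one or the other gives two charts covering the category. The group $\MCGp$ acts faithfully on each chart. On the overlap the boundary of $\Sigma$ has been filled in, and $\pi'$ acts trivially. So we may glue the action of $\phi$ on one chart to the action of $\psi$ on the other.

Pairs of natural transformations of this kind appear in Seidel's noncommutative pencils \cite{Seidel}. The gluing argument is adapted from Balmer and Favi \cite{BF}. The use of twisted coefficients to detect spheres, and hence extensions over compression bodies, follows Alishahi and Lipshitz \cite{AL1,AL2}, who build on work of Hedden and Ni.

\subsection{Factoring separating twists}
A second construction gives further autoequivalences.

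\begin{theorem}\label{thm:twists}
Let $|i|\le k-1$, and let $c\subset\Sigma$ bound a subsurface of genus $j\geq1$. There are pairwise commuting elements $T_{c,s}\in\DPic(\Alg(\PMC,i))$, $s\in\ZZ$, all but finitely many of them trivial, such that
\[
B(\tau_c)=\prod_s T_{c,s}.
\]
Those with $|s|\le j-1$ and $|i-s|\le k-j$ are a basis for a free abelian subgroup. Moreover, $\DPic(\Alg(\PMC,i))$ contains a free abelian subgroup of rank $\lceil (k^2-i^2)/2\rceil$.
\end{theorem}
(This is proved in Section~\ref{sec:twists}.)

By contrast, the rank of an abelian subgroup of $\MCG$ is bounded linearly in $k$ \cite{BLM}. The $T_{c,s}$ are analogues of the large surgery complexes of Ozsv\'ath and Szab\'o \cite{OS}. They also reflect the fact that Perutz's vanishing cycle in a symmetric product is disconnected when the curve separates \cite[Section 7.2]{Perutz}.

\begin{remark}
We do not determine the whole derived Picard group, nor the abelian kernel in Theorem~\ref{thm:pairs}. Also, by an action we mean a homomorphism to $\DPic$. We do not construct gradings on the new bimodules, or coherence isomorphisms as in \cite[Theorem 15]{LOT2}.
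\end{remark}

\subsection{Organization}
Section~\ref{sec:background} recalls the bordered-sutured theory that we use. Section~\ref{sec:twists} treats separating twists. In Section~\ref{sec:annulus} we construct the two charts, and in Section~\ref{sec:gluing} we glue invertible bimodules over them. In Section~\ref{sec:faithful} we show that mapping classes act faithfully on each chart, and deduce Theorems~\ref{thm:main} and~\ref{thm:pairs}.

\section{Bordered-sutured invariants}\label{sec:background}

\subsection{Conventions}
Fix $\PMC$ and $i$, and let $A=\Alg(\PMC,i)$. Let $\Der$ be the derived category of ungraded differential $A$-bimodules, of arbitrary dimension. It is triangulated, and its shift functor is the identity. It is monoidal under the derived tensor product, which we write as juxtaposition. We pass freely between differential, $A_\infty$ and type $D$ models, as in \cite[Section 2]{LOT2}. We let $B(\phi)$ be the weight $i$ summand of $\CFDA(\phi^{-1})$; the inverse makes $B$ a homomorphism.

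\begin{lemma}\label{lem:finite}
For each $d$, only finitely many isomorphism classes in $\Der$ have homology of dimension at most $d$.
\end{lemma}
\begin{proof}
Such a class has an $A_\infty$ model of dimension at most $d$. Tensor it on both sides with a fixed bounded model of $\CFDD(\mathbb I)$. This operation is an equivalence \cite[Corollary 8.1]{LOT2}. It produces a type $\mathit{DD}$ structure with a bounded number of generators over two finite rings, and there are finitely many of those.
\end{proof}

\subsection{Sutured cobordisms}
We use Zarev's extension of the theory \cite{Zarev}. A \emph{sutured surface} has its boundary divided into arcs $S_+$ and $S_-$. We give $\Sigma$ one arc of each kind. The boundary of a \emph{bordered-sutured manifold} consists of a parametrized sutured surface, the \emph{bordered boundary}, together with a \emph{sutured boundary}. The latter is divided by sutures into regions $R_\pm$, which meet the bordered boundary along $S_\pm$, and each of its components contains a suture.

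Zarev associates an algebra to a parametrized sutured surface, with disjoint union going to tensor product, and a module over this algebra to a bordered-sutured manifold. We use the following properties \cite[Theorems 1 and 2]{Zarev}.
\begin{itemize}
\item Gluing along components of the bordered boundary corresponds to the derived tensor product, and the identity cobordism gives the identity bimodule.
\item If the bordered boundary is empty, the invariant is Juh\'asz's complex, with homology $\SFH$.
\item The invariants split along $\mathrm{spin}^c$ structures, compatibly with gluing.
\end{itemize}
The mapping cylinder of $\phi\in\MCG$, with two vertical sutures, gives $\CFDA(\phi)$: the Heegaard diagrams agree after cutting along the basepoint arc. We often use the same letter for a manifold and its invariant.

Suppose that $Y$ has bordered boundary $\Sigma$, and regard its invariant as a left module. Counting curves in a Heegaard diagram shows that it is supported in a single weight, equal up to a universal sign to
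\[
e(Y)=\tfrac12\bigl(\chi(R_+)-\chi(R_-)\bigr).
\]
We name the regions so that this weight is $e(Y)$.

\subsection{Twisted coefficients}
Let $\zeta$ be an oriented, properly embedded $1$-manifold in a bordered-sutured manifold $W$, disjoint from the bordered boundary $\bdy_bW$. Periodic domains correspond to classes in $H_2(W,\bdy_bW)$. Weighting each holomorphic curve by a power of $t$ recording its intersection number with $\zeta$ gives an invariant over $\FF[t^{\pm1}]$. This invariant depends on $\zeta$ only through the induced homomorphism $H_2(W,\bdy_bW)\to\ZZ$. The pairing theorem holds with these coefficients. (These are specializations of the totally twisted invariants; see \cite{LOT1} and \cite[Section 4]{AL2}.) For a balanced sutured manifold $M$, write $\SFH(M;\zeta)$ for the twisted homology over the field $\FF(t)$.

\begin{lemma}\label{lem:vanish}
Suppose that a closed suture of $W$ bounds a disk in a component of the sutured boundary which contains another suture. Then the invariants of $W$, twisted or not, vanish.
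\end{lemma}
\begin{proof}
Pass to an innermost such disk. Then $W$ is the boundary connected sum, along a suture, of another bordered-sutured manifold and a ball with two sutures. The ball has a Heegaard diagram consisting of an annulus with a single $\alpha$- or $\beta$-circle. In the sum of the diagrams this circle meets no other curve and contributes no periodic domain. So $W$ has an admissible diagram without generators.
\end{proof}

\begin{proposition}[Gabai, Juh\'asz]\label{prop:taut}
If $M$ is an irreducible balanced sutured manifold with $\SFH(M)\neq0$, then $\SFH(M;\zeta)\ne0$ for every $\zeta$.
\end{proposition}
\begin{proof}
By \cite[Proposition 9.18]{Juhasz1}, $M$ is taut, so it has a sutured hierarchy ending in a product \cite{Gabai}. By \cite[Theorem 1.3 and the proof of Theorem 1.4]{Juhasz2}, each decomposition replaces $\SFH$ by a direct summand. The proof matches generators and domains in suitable diagrams, so it applies with twisted coefficients; see \cite[Section 2.2]{Wang}. The complex of a product has a single generator.
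\end{proof}

\section{Separating twists}\label{sec:twists}

\subsection{The factorization}
Let $c$ bound a subsurface $P$ in the interior of $\Sigma$. Remove from $\Sigma\times[0,1]$ a neighborhood of $c\times\{\frac12\}$ and of a horizontal arc which runs, outside $P$, from $c$ to one of the vertical sutures. Declare the new boundary, a punctured torus, to be bordered, and call the result $W_c$. Gluing a solid torus to $W_c$ performs surgery on $c$ and restores the vertical sutures.

Tensor the invariant of $W_c$ with the short exact sequence for three solid tori in \cite[Section 11.2]{LOT1}. Parametrize the torus so that the first two fillings are the surface framing and the meridian. We obtain an exact triangle
\begin{equation}\label{eq:triangle}
N_c\longrightarrow A\longrightarrow B(\tau_c^{\pm1})\longrightarrow N_c
\end{equation}
for one choice of sign, where $N_c$ is the bimodule of surgery along the surface framing. In that surgery $P$ caps off to a closed surface $\widehat P$. So $N_c=\bigoplus_sN_{c,s}$, a finite sum, where $N_{c,s}$ collects the $\mathrm{spin}^c$ structures with $\langle c_1,[\widehat P]\rangle=2s$.

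\begin{lemma}\label{lem:orth}
If $s\ne s'$ then $N_{c,s}N_{c,s'}=0$.
\end{lemma}
\begin{proof}
The product $N_cN_c$ is the invariant of surgery on two copies of $c$, at different heights. The vertical annulus between them caps off to a non-separating sphere $S$, and the two copies of $[\widehat P]$ differ by $\pm[S]$. Write the manifold as a connected sum with the corresponding $S^1\times S^2$. In the connected sum diagram, every generator has $\langle c_1,[S]\rangle=0$.
\end{proof}

Let $K_s$ be the cone of the restriction $N_{c,s}\to A$ of the first map in \eqref{eq:triangle}. For distinct $s_1,\dots,s_n$, the product $K_{s_1}\cdots K_{s_n}$ is the total complex of a cube. By Lemma~\ref{lem:orth}, every vertex involving two or more of the $N_{c,s}$ is acyclic. Hence
\[
K_{s_1}\cdots K_{s_n}\cong\operatorname{Cone}\bigl(N_{c,s_1}\oplus\dots\oplus N_{c,s_n}\to A\bigr).
\]
So the $K_s$ commute, and their product is $B(\tau_c^{\pm1})$. In particular each $K_s$ is invertible. Put $T_{c,s}=K_s^{\pm1}$, with the sign from \eqref{eq:triangle}. Then $\prod_sT_{c,s}=B(\tau_c)$.

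\subsection{Independence}
\begin{lemma}\label{lem:weight}
Let $Y$ be obtained from $\Sigma\times[0,1]$, bordered along $\Sigma\times\{0\}$, by attaching $2$-handles along curves in $(\Sigma\setminus c)\times\{1\}$. Suppose that $e(Y)=i$ and that the sutures meet $c\times\{1\}$ in two points. Let $e_c$ be the value of $\frac12(\chi(R_+)-\chi(R_-))$ on the part of the sutured boundary enclosed by $c$. Then, with $\widehat P$ suitably oriented once and for all,
\[
T_{c,s}Y\cong Y\quad\text{for }s\ne e_c,\qquad T_{c,e_c}Y\cong B(\tau_c)Y.
\]
\end{lemma}
\begin{proof}
In the manifold $N_cY$, the curve $c\times\{1\}$ bounds a disk meeting the sutures twice. Cutting along this product disk only cuts a band in the Heegaard diagram, and does not change the invariant. After the cut, $\widehat P$ is homologous to a closed component of the sutured boundary. On such a component every relative $\mathrm{spin}^c$ structure has $\langle c_1,[\widehat P]\rangle=\chi(R_+)-\chi(R_-)=2e_c$. So $N_{c,s}Y=0$ for $s\neq e_c$. This gives the first isomorphism, and the second follows from the factorization of $B(\tau_c)$.
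\end{proof}

Cut $\Sigma$ into a row of punctured tori $\Sigma_1,\dots,\Sigma_k$ along disjoint arcs from $S_+$ to $S_-$. Let $c_l$ be the boundary of $\Sigma_1\cup\dots\cup\Sigma_l$, pushed inwards so that $c_1,\dots,c_k$ are disjoint and nested. Any given curve bounding a subsurface of genus $j$ can be taken to be $c_j$. Put
\[
I=\{(j,s)\mid 1\le j\le k,\ |s|\le j-1,\ |i-s|\le k-j\}.
\]

\begin{lemma}\label{lem:test}
For each $(j,s)\in I$ there are pairwise non-isomorphic $A$-modules $Y_n=B(\tau_{c_j})^nY_0$, $n\in\ZZ$, such that $T_{c_j,s}Y_n\cong Y_{n+1}$, while $T_{c_l,s'}Y_n\cong Y_n$ for all other pairs $(l,s')$ with $l\le j$.
\end{lemma}
\begin{proof}
Consider four manifolds with bordered boundary a punctured torus.
\begin{itemize}
\item $H^{+1}$ and $H^{-1}$ are products. Their only suture is a boundary-parallel arc, cutting off a half-disk of $R_+$ or $R_-$, respectively.
\item $H^0$ is a solid torus whose sutured boundary is a disk with one arc.
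\item $J$ is a product in which each region $R_\pm$ is an annulus, namely a neighborhood of the union of $S_\pm$ and a non-separating arc.
\end{itemize}
Then $e(H^a)=a$ and $e(J)=0$. Let $\eps=\pm1$ satisfy $\eps s\ge0$. Place $J$ over $\Sigma_j$ and $H^{a_l}$ over $\Sigma_l$ for $l\ne j$, where
\[
a_l\in\{0,\eps\}\ \text{ for } l<j,\qquad \sum_{l<j}a_l=s,\qquad \sum_{l>j}a_l=i-s.
\]
This is possible since $(j,s)\in I$. Glue the pieces along the squares lying over the cutting arcs, each crossed by one suture. The result is $Y_0$, and $e(Y_0)=i$.

The sutures of each $Y_n$ meet $c_l$ in two points for $l\le j$, and $e_{c_j}=s$. For $l<j$, the sutures inside $c_l$ form a single boundary-parallel arc. They can be isotoped off $c_l$, so $B(\tau_{c_l})Y_n\cong Y_n$. The formulas for the action now follow from Lemma~\ref{lem:weight}.

To distinguish the $Y_n$, build a right module $Y'$ in the same way. Over $\Sigma_j$ use a copy of $J$. Over each other torus use a piece whose union with $H^{a_l}$ is a product sutured manifold: a dual solid torus if $a_l=0$, and a product with a half-disk of the opposite sign otherwise. In $Y'\cup Y_n$, the part over the tori with $l>j$ is a product, split off by a product disk. Over the tori with $l<j$ and $a_l=0$, the two handles cancel.

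What remains is $P'\times[0,1]$, where $P'$ has genus $|s|+1$. On one face $R_{-\eps}$ is a neighborhood of $S_{-\eps}\cup a$, and on the other $R_\eps$ is a neighborhood of $S_\eps\cup\tau_{\bdy P'}^{\pm n}(b)$, for fixed non-separating arcs $a$ and $b$. Attach two $1$-handles to $P'$ to close up these two arcs. This gives a Heegaard diagram with one $\alpha$-circle, one $\beta$-circle and no periodic domains. So $\dim H_*(Y'Y_n)$ is the geometric intersection number of $a$ and $\tau_{\bdy P'}^{\pm n}(b)$, which is unbounded. If two of the $Y_n$ were isomorphic, the sequence would be periodic.
\end{proof}

\begin{lemma}\label{lem:commute}
For $j<l$, some positive power of $T_{c_l,s'}$ commutes with $T_{c_j,s}$.
\end{lemma}
\begin{proof}
The annulus $c_j\times[0,1]$ misses the part of $\Sigma\times[0,1]$ removed in forming $W_{c_l}$. So surgery on $c_j$ can be slid from one end of $W_{c_l}$ to the other, giving an equivalence $N_{c_j,s}W_{c_l}\simeq W_{c_l}N_{c_j,s}$. Tensoring with the map of solid tori identifies the two arrows
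\[
N_{c_j,s}N_{c_l}\to N_{c_j,s}\qquad\text{and}\qquad N_{c_l}N_{c_j,s}\to N_{c_j,s}.
\]
This identification respects the splitting by $s'$. Indeed, equivalences coming from Heegaard moves preserve the group-valued gradings, and these determine the $\mathrm{spin}^c$ splitting of a tensor product (\cite{Zarev}; compare \cite[Theorem 13]{LOT2}).

Taking cones, $T=T_{c_l,s'}$ satisfies $TN_{c_j,s}\cong N_{c_j,s}T$. Therefore every conjugate of the cone of $N_{c_j,s}\to A$ by a power of $T$ is again the cone of a map $N_{c_j,s}\to A$. By Lemma~\ref{lem:finite}, there are finitely many such cones up to isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twists}]
The factorization was constructed above. Consider a product $X$, in any order, of powers $T_{c_l,s'}^{m(l,s')}$ over $(l,s')\in I$, with exponents not all zero. Choose $(j,s)$ with $m(j,s)\ne0$ and $j$ maximal. By Lemma~\ref{lem:test}, $XY_0\cong Y_{m(j,s)}\not\cong Y_0$, so $X\ne1$.

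This proves independence for a single curve. With Lemma~\ref{lem:commute}, it also shows that suitable powers of the $T_{c_j,s}$, $(j,s)\in I$, generate a free abelian group of rank $|I|$. Finally, $(j,s)\mapsto(j-1+s,j-1-s)$ identifies $I$ with the set of pairs of integers of equal parity in $[0,k+i-1]\times[0,k-i-1]$. There are $\lceil(k^2-i^2)/2\rceil$ of these.
\end{proof}

\section{The boundary annulus}\label{sec:annulus}

\subsection{Five bimodules}
Regard $\Sigma\times[0,1]$ as having three bordered boundary components: $\Sigma\times\{0\}$, $\Sigma\times\{1\}$, and the annulus $E=\bdy\Sigma\times[\frac13,\frac23]$. Each boundary circle of $E$ has one arc $S_+$ and one arc $S_-$. Parametrize $E$ by the arc diagram with two intervals and two arcs $a,b$, each joining one interval to the other. The one-strand algebra of this diagram is the Kronecker algebra. It has two idempotents, and two chords $\rho_+,\rho_-$ which both run from the first idempotent to the second.

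Tensoring with the invariant of $\Sigma\times[0,1]$, and taking the weight $i$ summand, gives a functor $\Theta$ from type $D$ structures over the Kronecker algebra to $\Der$. It takes short exact sequences to exact triangles and commutes with increasing unions.

Let $x$ and $y$ denote generators lying in the two idempotents. We apply $\Theta$ to five type $D$ structures:
\begin{itemize}
\item the single generators $x$ and $y$;
\item for $\eps=\pm$, the structure with $\delta^1x=\rho_\eps\otimes y$, whose image we call $C_\eps$; and
\item the structure with generators $x_n,y_n$ for $n\in\ZZ$ and
\begin{equation}\label{eq:telescope}
\delta^1x_n=\rho_+\otimes y_n+\rho_-\otimes y_{n+1},
\end{equation}
whose image we call $U_0$.
\end{itemize}
In all cases $\delta^1$ vanishes on the $y$'s. We call the end of a cobordism to which left modules are attached its right end.

\begin{lemma}\label{lem:identify}
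For a suitable parametrization of $E$ and labeling of the chords, the following hold.
\begin{enumerate}
\item $\Theta(y)\cong A$ and $\Theta(x)\cong B(\tau_\bdy^{\pm1})$.
\item $U_0$ is the invariant of $F\times[0,1]$, twisted by $\zeta=\{p\}\times[0,1]$. Here the bordered boundary is $\Sigma\times\{0,1\}$, and the sutured boundary is two disks with one arc in each.
\item $C_\eps$ is the invariant of $\Sigma\times[0,1]$, with sutures on $\bdy\Sigma\times[0,1]$ consisting of the core circle and one boundary-parallel arc at each end. The half-disk cut off at the right end has sign $\eps$, and the one at the left end has sign $-\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the pairing theorem, it suffices to realize each type $D$ structure by a manifold with bordered boundary $E$. Start with an annulus as Heegaard surface, cut into two squares by spanning $\alpha$-arcs $a$ and $b$. The first square has one chord on the inner boundary and a sutured arc on the outer boundary. The second has the other chord on the outer boundary and a sutured arc on the inner boundary.

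(1) Join the two sutured arcs by a $1$-handle. Let $\beta$ be the union of its core and a spanning arc which crosses just one of $a,b$, once. There is one generator and no differential. The $1$-handle cancels the $2$-handle along $\beta$, so the manifold is $E\times[0,1]$, with two spanning sutures parallel to the chosen arc. The two choices of arc differ by one Dehn twist. Parametrize $E$ so that the choice with generator $y$ gives vertical sutures.

(2) Instead, let $\beta$ be the core circle of the annulus. The manifold is $E\times[0,1]$ with a $2$-handle attached along the core, and gluing it in turns $\Sigma\times[0,1]$ into $F\times[0,1]$. There are two generators $x$ and $y$. Exactly two regions avoid the sutured boundary. They are half-strips from $x$ to $y$, one for each chord. Their difference is the periodic domain representing the core disk of the $2$-handle, which meets the cocore $\zeta$ once. So the twisted differential is $\delta^1x=\rho_+\otimes y+t\rho_-\otimes y$. With $x_n=t^nx$ and $y_n=t^ny$, this is \eqref{eq:telescope}.

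(3) Delete a small disk from one of the two half-strips in (2). This removes one term of the differential. The circle $\beta$ becomes parallel to a boundary circle of the Heegaard surface, so the manifold is again $E\times[0,1]$. Its sutured boundary is obtained from the two disks in (2) by adding a tube, with a meridional suture, from $R_+$ in one disk to $R_-$ in the other. Choosing the other half-strip exchanges the roles of the two disks.
\end{proof}

\begin{lemma}\label{lem:relations}
\mbox{}
\begin{enumerate}
\item $C_\eps C_{-\eps}=0$ and $C_\eps U_0=U_0C_\eps=0$.
\item $B(\phi)C_\eps\cong C_\eps B(\phi)$ for all $\phi\in\MCG$.
\item If the image of $\phi$ in $\MCGp$ lies in $\pi'$, then $B(\phi)U_0\cong U_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) In $C_\eps C_{-\eps}$, two half-disks of sign $\eps$ are glued to form a disk bounded by a closed suture. In $C_\eps U_0$ and $U_0C_\eps$, the core circle of $C_\eps$ bounds a disk in the sutured boundary. In each case Lemma~\ref{lem:vanish} applies.

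(2) The two manifolds are diffeomorphic, since $\phi$ is supported away from $\bdy\Sigma$.

(3) Let $\gamma\in\pi'$ be the image of $\phi$. An isotopy of $F$ from $\phi$ to the identity identifies the manifold underlying $B(\phi)U_0$ with $F\times[0,1]$, respecting the bordered boundary. It carries $\zeta$ to the track of $p$, which differs from the vertical arc by the loop $\gamma^{\pm1}$. Since $\gamma$ is null-homologous, the two arcs define the same twisting.
\end{proof}

\subsection{The charts}
The structure \eqref{eq:telescope} has two substructures
\[
\langle y_0,x_{-1},y_{-1},x_{-2},y_{-2},\dots\rangle\qquad\text{and}\qquad\langle y_0,x_0,y_1,x_1,y_2,\dots\rangle .
\]
Their intersection is $\langle y_0\rangle$ and their sum is everything. Let $U_+$ and $U_-$ be their images under $\Theta$. For $a\in\{+,-,0\}$, the inclusion of $y_0$ gives a map $A\to U_a$; call its cone $Q_a$. Then $Q_0=Q_+\oplus Q_-$, and there are exact triangles
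\begin{equation}\label{eq:MV}
A\to U_+\oplus U_-\to U_0\to A,\qquad U_\eps\to U_0\to Q_{-\eps}\to U_\eps .
\end{equation}

The bimodule $Q_\eps$ is an increasing union of iterated extensions of copies of $C_\eps$. So anything annihilated by $C_\eps$, on either side, is annihilated by $Q_\eps$ on that side. Lemma~\ref{lem:relations}(1) and the second triangle in \eqref{eq:MV} now give
\begin{equation}\label{eq:idempotent}
C_\eps U_\eps=U_\eps C_\eps=0,\qquad Q_+Q_-=Q_-Q_+=0,\qquad Q_aU_a=U_aQ_a=0 .
\end{equation}
In particular, both natural maps $U_a\to U_aU_a$ are isomorphisms. So are the maps $U_+U_-\to U_+U_0\leftarrow U_0$, whose cones are $U_+Q_+$ and $Q_+U_0$.

\section{Gluing invertible bimodules}\label{sec:gluing}

This section is formal. It follows \cite{BF}, except that our tensor product is not symmetric, so we first pass to the bimodules which preserve the charts.

Let $\Cat\subset\Der$ be the full subcategory of those $X$ with
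\[
Q_\eps XU_\eps=U_\eps XQ_\eps=0\qquad\text{for }\eps=\pm .
\]
It is triangulated. It is closed under products, as one sees by inserting the triangle $A\to U_\eps\to Q_\eps$ between the two factors. By \eqref{eq:idempotent} it contains $A$ and $Q_\pm$, and hence each $U_a$. It also contains each $B(\phi)$: by Lemma~\ref{lem:relations}(2) and \eqref{eq:idempotent}, we have $C_\eps B(\phi)U_\eps=U_\eps B(\phi)C_\eps=0$.

For $X\in\Cat$ we have $U_\eps X\cong U_\eps XU_\eps\cong XU_\eps$. Since $U_0\cong U_+U_-$, also $U_0X\cong XU_0$. Hence
\[
\mathcal I_a=\{X\in\Cat\mid XU_a=0\}
\]
is a thick two-sided ideal, and $\mathcal I_\pm\subset\mathcal I_0$. The Verdier quotients $\Cat_a=\Cat/\mathcal I_a$ are therefore monoidal, and there are monoidal functors $\Cat\to\Cat_\pm\to\Cat_0$.

The map $Y\to YU_a$ has cone in $\mathcal I_a$. Moreover, any map $X\to YU_a$ with $X\in\mathcal I_a$ vanishes, because its composite with the isomorphism $YU_a\to YU_aU_a$ factors through $XU_a=0$. It follows that
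\begin{equation}\label{eq:local-hom}
\Hom_{\Cat_a}(X,Y)=\Hom_{\Der}(X,YU_a),
\end{equation}
and that $X\cong Y$ in $\Cat_a$ if and only if $XU_a\cong YU_a$ in $\Der$.

Write $\Pic$ for the group of isomorphism classes of invertible objects in a monoidal category. Thus $\Pic(\Cat)$ is a subgroup of $\DPic(A)=\Pic(\Der)$.

\begin{proposition}\label{prop:glue}
The image of the homomorphism
\[
r\colon\Pic(\Cat)\to\Pic(\Cat_+)\times\Pic(\Cat_-)
\]
consists of the pairs which become equal in $\Pic(\Cat_0)$. The kernel of $r$ commutes with every element of $\Pic(\Cat)$ which is trivial in $\Pic(\Cat_0)$. In particular, the kernel is abelian.
\end{proposition}
\begin{proof}
Let $\mathcal P$ be the monoidal category of triples $(X_+,X_-,\theta)$, where $X_\pm\in\Cat_\pm$ and $\theta\colon X_+\to X_-$ is an isomorphism in $\Cat_0$. Morphisms are pairs of morphisms commuting with $\theta$. We claim that the monoidal functor $\Cat\to\mathcal P$, $X\mapsto(X,X,\mathrm{id})$, is full, reflects isomorphisms, and is essentially surjective.

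Multiply the first triangle in \eqref{eq:MV} by $Y$ to get
\[
Y\to YU_+\oplus YU_-\to YU_0\to Y .
\]
Applying $\Hom_\Der(X,\cdot)$ and using \eqref{eq:local-hom} proves fullness. If $YU_+=YU_-=0$, then $YU_0=0$ and so $Y=0$. Applying this to a cone shows that isomorphisms are reflected.

Given a triple, represent $\theta$ by an isomorphism $X_+U_0\to X_-U_0$ in $\Cat$. Define $X\in\Cat$ by an exact triangle
\[
X\to X_+U_+\oplus X_-U_-\to X_-U_0\to X,
\]
where the middle map is formed from $\theta$ and the maps $U_\pm\to U_0$. Its second component has cone $X_-Q_+$, so it is an isomorphism in $\Cat_+$. Hence $X\to X_+U_+$ is an isomorphism in $\Cat_+$. Likewise, $X\to X_-U_-$ is an isomorphism in $\Cat_-$. Consecutive maps in a triangle compose to zero, so these two isomorphisms are compatible with $\theta$. This proves the claim.

By the claim, $\Cat\to\mathcal P$ is a bijection on isomorphism classes. It respects products, so $\Pic(\Cat)\cong\Pic(\mathcal P)$. A triple is invertible exactly when $X_+$ and $X_-$ are, which gives the image of $r$.

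An element of the kernel is represented by a triple $(A,A,u)$, with $u$ an automorphism of the unit of $\Cat_0$. Its two products with $(X_+,X_-,\theta)$ have gluing maps $u\otimes\theta$ and $\theta\otimes u$. If $X_+$ is isomorphic to the unit in $\Cat_0$, these maps agree, because the endomorphisms of the unit of a monoidal category commute.
\end{proof}

By Lemma~\ref{lem:identify}(1), $C_\eps$ is the cone of a map $B(\tau_\bdy^{\pm1})\to A$. By \eqref{eq:idempotent} this map is an isomorphism in $\Cat_\eps$. So $B$ induces homomorphisms
\[
B_a\colon\MCGp\to\Pic(\Cat_a),\qquad a\in\{+,-,0\},
\]
and Lemma~\ref{lem:relations}(3) says that $B_0$ is trivial on $\pi'$.

\section{Faithfulness}\label{sec:faithful}

From now on $k\ge2$ and $|i|\le k-2$.

\subsection{Modules supported in one chart}
Fix $\eps=\pm$, and set
\[
g=\begin{cases}\eps i&\text{if }\eps i\ge1,\\ 1-\eps i&\text{if }\eps i\le0,\end{cases}\qquad\qquad m=k-g .
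\]
The hypothesis on $i$ ensures that $g\ge1$ and $m\ge1$, for both values of $\eps$.

Let $\alpha=(\alpha_1,\dots,\alpha_m)$ be disjoint curves in $\Sigma$ with connected complement. Attach $2$-handles to $\Sigma\times[0,1]$ along $\alpha\times\{1\}$, and take $\Sigma\times\{0\}$ as the bordered boundary. The sutured boundary $\Sigma_\alpha$ has genus $g$. Give it a boundary-parallel arc cutting off a half-disk of sign $\eps$. If $\eps i\le0$, add one closed suture, enclosing a subsurface of genus $g$. Call the result $Y_\alpha$.

We have $e(Y_\alpha)=\eps g$ in the first case and $e(Y_\alpha)=\eps(1-g)$ in the second. So $Y_\alpha$ is an $A$-module in both. In $C_\eps Y_\alpha$ two half-disks of sign $\eps$ are glued together, so $C_\eps Y_\alpha=0$ by Lemma~\ref{lem:vanish}. Therefore
\begin{equation}\label{eq:supported}
U_\eps Y_\alpha\cong Y_\alpha .
\end{equation}
In particular $\tau_\bdy$ fixes each $Y_\alpha$, and $\MCGp$ permutes the isomorphism classes of these modules.

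Let $F_\alpha$ be the closed surface of genus $g$ obtained by surgering $F$ along $\alpha$. The quotient $G_\alpha=\pi/\langle\!\langle\alpha\rangle\!\rangle$ is the free product of $\pi_1(F_\alpha)$ and a free group of rank $m$.

\begin{lemma}\label{lem:push}
Suppose that $\phi\in\MCG$ maps to $\gamma\in\pi$, and that $B(\phi)Y_\alpha\cong Y_\alpha$. Then the image of $\gamma$ in $G_\alpha$ lies in $\pi_1(F_\alpha)$.
\end{lemma}
\begin{proof}
Let $Y'$ be the right module defined like $Y_\alpha$, but with all signs of regions reversed. Let $M_\phi$ be the union of $Y'$, the mapping cylinder underlying $B(\phi)$, and $Y_\alpha$. It is a balanced sutured manifold with connected boundary and either one suture or three parallel ones. Since $\phi$ acts trivially on $H_1(\Sigma)$, the Mayer--Vietoris sequence identifies $H_2(M_\phi)$ with the span of the $[\alpha_l]$ in $H_1(\Sigma)$. Every homomorphism $H_2(M_\phi)\to\ZZ$ is thus given by intersection with some multicurve $\zeta$ in the copy of $\Sigma$ which bounds $Y'$.

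Insert the identity cobordism, twisted by $\zeta$, next to $Y'$. The hypothesis and the pairing theorem give
\[
\SFH(M_\phi)\cong \SFH(M_{\mathrm{id}})\qquad\text{and}\qquad \SFH(M_\phi;\zeta)\cong\SFH(M_{\mathrm{id}};\zeta).
\]
Now $M_{\mathrm{id}}$ is the connected sum of the taut sutured manifold $\Sigma_\alpha\times[0,1]$ and $m$ copies of $S^1\times S^2$, whose spheres span $H_2$. The connected sum formula \cite[Proposition 9.15]{Juhasz1} holds at the level of diagrams, and so also with twisted coefficients. A sphere meeting $\zeta$ algebraically $n$ times contributes the two-term complex with differential $1+t^n$. We conclude that
\begin{equation}\label{eq:support}
\SFH(M_\phi)\ne0,\qquad \SFH(M_\phi;\zeta)=0\ \text{ whenever $\zeta$ is non-trivial on $H_2(M_\phi)$.}
\end{equation}

Attach a $2$-handle to $M_\phi$ along a suture, and let $\lambda$ be its cocore. Since $\phi$ is isotopic to the identity on $F$, the result is the double of a compression body,
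\[
\overline M\cong(F_\alpha\times[0,1])\mathbin{\#}m(S^1\times S^2),\qquad \pi_1(\overline M)=G_\alpha .
\]
The arc $\lambda$ joins the two boundary components. Up to homotopy, it runs vertically to $p\in F$, follows $\gamma^{\pm1}$, and continues vertically.

Write $M_\phi=M_0\mathbin{\#}X$, with $M_0$ irreducible and $X$ closed. Then $X$ is a summand of $\overline M$, so by uniqueness of prime decompositions $X$ is a sum of $r\le m$ copies of $S^1\times S^2$. By \eqref{eq:support}, $\SFH(M_0)\neq0$. If $r<m$, choose $\zeta$ to be trivial on $H_2(X)$ and non-trivial on $H_2(M_\phi)$. Proposition~\ref{prop:taut} and the connected sum formula give $\SFH(M_\phi;\zeta)\ne0$, contradicting \eqref{eq:support}. So $r=m$.

It follows that $\lambda$ lies in a summand of $\overline M$ diffeomorphic to $F_\alpha\times[0,1]$. The fundamental groups of the two boundary components therefore give the same subgroup of $G_\alpha$ when compared along $\lambda$. When compared along the vertical arc, both are $\pi_1(F_\alpha)$. So the image of $\gamma$ normalizes $\pi_1(F_\alpha)$. As $g\geq1$, this is a non-trivial free factor, and hence is its own normalizer.
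\end{proof}

\begin{proposition}\label{prop:faithful}
An element of $\MCGp$ which fixes the isomorphism class of every $Y_\alpha$ is trivial. In particular, $B_\eps$ is injective.
\end{proposition}
\begin{proof}
The elements fixing every $Y_\alpha$ form a normal subgroup $K\subset\MCGp$. By Lemma~\ref{lem:push}, the image of $K\cap\pi$ in $G_\alpha$ is a normal subgroup contained in $\pi_1(F_\alpha)$. Since $m\ge1$, this free factor is proper, so the image is trivial. Thus $K\cap\pi\subset\langle\!\langle\alpha\rangle\!\rangle$ for every $\alpha$.

We claim that every homomorphism $f$ from $\pi$ to a free group kills some $\alpha$; this is classical \cite{Jaco}. Realize $f$ by a map from $F$ to a graph, transverse to the midpoints of the edges. Extend the essential curves in the preimage of the midpoints to a pants decomposition, using curves disjoint from that preimage. Then $f$ kills every curve of the decomposition. Some $k$ of these curves have connected complement, and we may take any $m$ of those for $\alpha$.

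Since $\pi$ is residually free \cite{Baumslag}, it follows that $K\cap\pi=1$. Both subgroups are normal, so $K$ commutes with $\pi$. But $\MCGp$ acts faithfully on $\pi$ by conjugation, by the Dehn--Nielsen--Baer theorem \cite[Chapter 8]{FM}. So $K=1$.

Finally, if $B_\eps(\phi)=1$ then $B(\phi)U_\eps\cong U_\eps$. By \eqref{eq:supported}, $\phi$ then fixes every $Y_\alpha$.
\end{proof}

\subsection{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Let $\Gamma=\{(\phi,\psi)\mid\phi\psi^{-1}\in\pi'\}\subset\MCGp\times\MCGp$. This is a subgroup, since $\pi'$ is normal in $\MCGp$. By Proposition~\ref{prop:faithful}, $B_+\times B_-$ embeds $\Gamma$ in $\Pic(\Cat_+)\times\Pic(\Cat_-)$. Since $B_0$ is trivial on $\pi'$, Proposition~\ref{prop:glue} shows that $\Gamma$ lies in the image of $r$. Put $\Gp=r^{-1}(\Gamma)$. Then $r\colon\Gp\to\Gamma$ is surjective with abelian kernel, and $r(B(\phi))=(\phi,\phi)$ by construction.
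\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Gp_+=r^{-1}(\pi'\times1)$, a normal subgroup of $\Gp$. Its elements are trivial in $\Pic(\Cat_0)$. So, by Proposition~\ref{prop:glue}, $\Gp_+$ is a central extension of $\pi'$. Since $\pi'$ is free, the extension splits. Hence $r$ maps the commutator subgroup $[\Gp_+,\Gp_+]$ isomorphically onto $\pi''\times1$. Write $X_\gamma\in[\Gp_+,\Gp_+]$ for the element corresponding to $\gamma\in\pi''$.

The subgroup $[\Gp_+,\Gp_+]$ is normal in $\Gp$, and applying $r$ shows that
\[
B(\phi)X_\gamma B(\phi)^{-1}=X_{\phi\gamma\phi^{-1}} .
\]
So $(\gamma,\phi)\mapsto X_\gamma B(\phi)$ is a homomorphism $\pi''\rtimes\MCG\to\DPic(A)$ extending $B$.

Suppose that $X_\gamma B(\phi)$ fixes the isomorphism class of every module. By \eqref{eq:supported}, it acts on the modules $Y_\alpha$ as $\gamma\phi$ does when $\eps=+$, and as $\phi$ does when $\eps=-$. By Proposition~\ref{prop:faithful}, both are trivial in $\MCGp$. So $\gamma=1$, and $\phi$ is a power of $\tau_\bdy$. Lemma~\ref{lem:test}, applied to $(j,s)=(k,i)$, shows that no non-zero power of $\tau_\bdy$ fixes every module. Thus $\phi=1$, and the action is faithful.

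The last assertion of the theorem follows, because $\MCG$ has infinite index in $\pi''\rtimes\MCG$ and acts non-trivially on $\pi''$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AL1} A.~Alishahi and R.~Lipshitz, \emph{Bordered Floer homology and incompressible surfaces}, Ann. Inst. Fourier \textbf{69} (2019), 1525--1573.
\bibitem{AL2} A.~Alishahi and R.~Lipshitz, \emph{Bordered Floer homology, handlebody detection, and compressing diffeomorphisms}, arXiv:2408.06619.
\bibitem{Auroux} D.~Auroux, \emph{Fukaya categories of symmetric products and bordered Heegaard-Floer homology}, arXiv:1001.4323.
\bibitem{BF} P.~Balmer and G.~Favi, \emph{Gluing techniques in triangular geometry}, Q. J. Math. \textbf{58} (2007), 415--441.
\bibitem{Baumslag} G.~Baumslag, \emph{On generalised free products}, Math. Z. \textbf{78} (1962), 423--438.
\bibitem{BLM} J.~Birman, A.~Lubotzky and J.~McCarthy, \emph{Abelian and solvable subgroups of the mapping class group}, Duke Math. J. \textbf{50} (1983), 1107--1120.
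\bibitem{Clarkson} C.~Clarkson, \emph{Three-manifold mutations detected by Heegaard Floer homology}, arXiv:1310.3282.
\bibitem{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.
\bibitem{Gabai} D.~Gabai, \emph{Foliations and the topology of $3$-manifolds}, J. Differential Geom. \textbf{18} (1983), 445--503.
\bibitem{Jaco} W.~Jaco, \emph{Heegaard splittings and splitting homomorphisms}, Trans. Amer. Math. Soc. \textbf{144} (1969), 365--379.
\bibitem{Juhasz1} A.~Juh\'asz, \emph{Holomorphic discs and sutured manifolds}, Algebr. Geom. Topol. \textbf{6} (2006), 1429--1457.
\bibitem{Juhasz2} A.~Juh\'asz, \emph{Floer homology and surface decompositions}, Geom. Topol. \textbf{12} (2008), 299--350.
\bibitem{LOT1} R.~Lipshitz, P.~Ozsv\'ath and D.~Thurston, \emph{Bordered Heegaard Floer homology}, Mem. Amer. Math. Soc. \textbf{254} (2018), no.~1216.
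\bibitem{LOT2} R.~Lipshitz, P.~Ozsv\'ath and D.~Thurston, \emph{Bimodules in bordered Heegaard Floer homology}, Geom. Topol. \textbf{19} (2015), 525--724.
\bibitem{LOT3} R.~Lipshitz, P.~Ozsv\'ath and D.~Thurston, \emph{A faithful linear-categorical action of the mapping class group of a surface with boundary}, J. Eur. Math. Soc. \textbf{15} (2013), 1279--1307.
\bibitem{Opper} S.~Opper, \emph{Autoequivalences of Fukaya categories of surfaces and graded gentle algebras}, arXiv:2510.11543.
\bibitem{OS} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Knot Floer homology and integer surgeries}, Algebr. Geom. Topol. \textbf{8} (2008), 101--153.
\bibitem{Perutz} T.~Perutz, \emph{A symplectic Gysin sequence}, arXiv:0807.1863.
\bibitem{Seidel} P.~Seidel, \emph{Fukaya $A_\infty$-structures associated to Lefschetz fibrations. VI}, arXiv:1810.07119.
\bibitem{Wang} J.~Wang, \emph{Split link detection for $\mathfrak{sl}(P)$ link homology in characteristic $P$}, arXiv:2112.09110.
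\bibitem{Zarev} R.~Zarev, \emph{Bordered Floer homology for sutured manifolds}, arXiv:0908.1106.
\end{thebibliography}

\end{document}
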